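\documentclass[pra,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newenvironment{proof}{\noindent\textbf{Proof.~}}{\hfill$\square$\medskip}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Coherence, discord and entanglement in Grover's algorithm with an arbitrary marked set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coherence, discord and the geometric measure (GM) of entanglement at each step of Grover's algorithm, for any number of qubits and any marked set of density $\mu<1/2$. The oracle always increases GM. The diffuser never increases it if the marked set is affine, but can do so otherwise. The discord between one qubit and the rest never falls at the oracle and never rises at the diffuser. Our main result determines the largest overlap of every state of the algorithm with a product state, in terms of the GM of the marked state, with error at most $2\mu^{1/4}$. The exponent $1/4$ and the leading constant in our upper bound on the relative error are optimal. Earlier formulas were asymptotic, had no error term and covered special marked sets. We also obtain the peak value of GM and estimate its change in a single step.
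\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Entanglement, discord and coherence are basic resources of quantum information, and one way to understand a quantum algorithm is to follow them from step to step. Grover's search algorithm \cite{Grover} is a natural case to study, since it alternates just two operations, the oracle and the diffuser. Following Ref.~\cite{Hwang}, Feng, Chen and Zhao \cite{FCZ} computed coherence, discord and the geometric measure (GM) of entanglement at the four steps of the search for one item among eight. In their tables the diffuser lowers all three quantities, while the oracle preserves coherence and raises the other two. (Their abstract interchanges the two operations.)

In this paper we ask what happens for any number of qubits and any marked set. We treat coherence in Lemma~\ref{le:coh}, discord in Lemma~\ref{le:dis} and the direction of change of GM in Theorem~\ref{th:sign}. These results are exact, and Table~\ref{tab:sign} collects them. Our main result is Theorem~\ref{th:main}. Let $\ket{X}$ and $\ket{\bar X}$ be the uniform superpositions of the marked and unmarked items, let $\mu$ be the fraction of marked items, and let $\Lambda$ denote the largest overlap with a product state. The theorem implies that
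\begin{equation}
\label{eq:intro}
\Big|\Lambda\big(\cos t\ket{\bar X}+\sin t\ket{X}\big)-\max\big\{|\cos t|,\ \Lambda(X)|\sin t|\big\}\Big|\le 2\mu^{1/4}
\end{equation}
for every marked set and every $t$. It also bounds the relative error, which is what GM requires when $\Lambda$ is small. We deduce the peak value of GM in Corollary~\ref{co:peak} and estimate single steps in Theorem~\ref{th:step}. Proposition~\ref{pr:opt} shows that the error term is optimal.

GM in Grover's algorithm was computed numerically in Refs.~\cite{SSB,Chak}. Rossi, Bru{\ss} and Macchiavello \cite{RBM} gave its limiting curve for one marked item and for two antipodal items. The closest earlier work is that of Pan, Qiu and Zheng \cite{PQZ}, who obtained the maximum in \eqref{eq:intro}, and its turning point, as an asymptotic expression for permutation-symmetric marked sets. Their derivation assumes small Hamming weights, supports the separation of two competing maxima by a plot, and gives no error term. Pan, Qiu, Mateus and Gruska \cite{PQMG} found, again asymptotically, that the oracle accounts for the rise of GM before the turning point and the diffuser for its fall afterwards. The shape of the curve is thus due to these authors. To our knowledge, its proof for arbitrary marked sets, the optimal error term and the exact step laws for GM are new. Without symmetry the number of parameters to be optimized grows with the number of qubits, and the general bounds for superpositions \cite{SLC} rest on the triangle inequality, which loses a factor of two at the turning point. We use instead the trade-off in Lemma~\ref{le:trade}.

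Bipartite correlations were studied in Refs.~\cite{Rungta,CuiFan}. In particular, Rungta observed that the oracle creates concurrence and the diffuser removes it. The depletion of coherence is known for several measures \cite{Shi,PanQiu,Ye}, and we include it only for completeness. We do not treat the Harrow-Hassidim-Lloyd algorithm, which Ref.~\cite{FCZ} also considers.

Sec.~\ref{sec:pre} contains the definitions and three known lemmas. Sec.~\ref{sec:gro} finds the direction in which each resource changes at each step. Sec.~\ref{sec:val} proves the formula for GM, its consequences and its optimality. Sec.~\ref{sec:con} concludes.

\section{Preliminaries}
\label{sec:pre}

We write $\log$ for the logarithm to base $2$. As in Ref.~\cite{FCZ}, the coherence $\mathcal{C}_F$ is the Frobenius distance from a density matrix to the diagonal density matrices. The minimum is attained by the diagonal part, so a pure state with amplitudes $\psi_x$ has $\mathcal{C}_F^2=1-\sum_x|\psi_x|^4$.

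The discord \cite{OZ} of a bipartite pure state, with either party measured, is the entropy of a reduced state. Hence the discord $D_i$ between qubit $i$ and the other qubits is a strictly increasing function of $\det\rho_i$, where $\rho_i$ is the state of that qubit.

\begin{definition}[\cite{WG,ZCH}]
For an $n$-qubit vector $\ket{v}$ let $\Lambda(v)=\max_\phi|\ip{\phi}{v}|$, where $\ket{\phi}$ ranges over normalized fully product states. A maximizer is called a closest product state. The GM of a normalized state is $G(v)=-2\log\Lambda(v)$.
\end{definition}

The function $\Lambda$ is a norm. It is invariant under local unitaries and is at most the Euclidean norm. For a product state $\ket{\phi}$, let $\ket{\phi_+}$ be the product state whose amplitudes are the moduli of those of $\ket{\phi}$. The first lemma is the triangle inequality, in the form used for non-negative states in Ref.~\cite{ZCH}.

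\begin{lemma}
\label{le:pos}
If the amplitudes of $\ket{v}$ and $\ket{v'}$ satisfy $|v'_x|\le v_x$ for all $x$, then $|\ip{\phi}{v'}|\le\ip{\phi_+}{v}$. In particular $\Lambda(v')\le\Lambda(v)$, and $\ket{v}$ has a non-negative closest product state.
\end{lemma}

\begin{lemma}[\cite{Hub}]
\label{le:sym}
A permutation-symmetric pure state has a closest product state of the form $\ket{\chi}^{\otimes n}$.
\end{lemma}

The last lemma is the two-point hypercontractive inequality.

\begin{lemma}[\cite{Bonami,OD}]
\label{le:two}
For real $a,d$ and real $r\ge1$,
\begin{equation}
\tfrac12\big(|a+d|^{2r}+|a-d|^{2r}\big)\le\big(a^2+(2r-1)d^2\big)^{r}.
\end{equation}
\end{lemma}

\section{Grover's Algorithm}
\label{sec:gro}

Let $N=2^n$, and let $X\subset\{0,1\}^n$ be a marked set of size $M$, with $1\le M<N/2$. Put $\mu=M/N=\sin^2\theta$, where $0<\theta<\pi/4$, and define
\begin{equation}
\ket{X}=\frac{1}{\sqrt M}\sum_{x\in X}\ket{x},\qquad
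\ket{\bar X}=\frac{1}{\sqrt{N-M}}\sum_{x\notin X}\ket{x},\qquad
\ket{\psi(t)}=\cos t\ket{\bar X}+\sin t\ket{X}.
\end{equation}
The initial state is $\ket{s}=\ket{+}^{\otimes n}=\ket{\psi(\theta)}$, where $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$. The oracle changes the sign of the marked amplitudes, and the diffuser is $2\ket{s}\bra{s}-I$. The algorithm performs $K=\lfloor\pi/(4\theta)\rfloor$ iterations, of which the $k$th is
\begin{equation}
\label{eq:iter}
\ket{\psi(t)}\xrightarrow{\ \text{oracle}\ }\ket{\psi(-t)}\xrightarrow{\ \text{diffuser}\ }\ket{\psi(t+2\theta)},\qquad t=(2k-1)\theta .
\end{equation}
In every iteration $\theta\le t\le\pi/2-\theta$. We abbreviate $\Lambda(\psi(t))$ to $\Lambda(t)$, and likewise for the other quantities. For every real $t$ we have
\begin{equation}
\label{eq:ab}
\ket{\psi(t)}=\alpha\ket{s}+\beta\ket{X},\qquad \alpha=\frac{\cos t}{\cos\theta},\qquad\beta=\frac{\sin(t-\theta)}{\cos\theta},
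\end{equation}
and also
\begin{equation}
\label{eq:perp}
\ket{\psi(t)}=\cos(t-\theta)\ket{s}+\sin(t-\theta)\ket{s^\perp},\qquad \ket{s^\perp}=\frac{\ket{X}-\sqrt\mu\ket{s}}{\cos\theta}.
\end{equation}

\subsection{Coherence by the Frobenius norm}

\begin{lemma}
\label{le:coh}
In every iteration, $\mathcal{C}_F(t+2\theta)\le\mathcal{C}_F(-t)=\mathcal{C}_F(t)$.
\end{lemma}
\begin{proof}
With $P=\sin^2t$ we have $\mathcal{C}_F^2=1-P^2/M-(1-P)^2/(N-M)$. This is even in $t$, and it decreases in $P$ for $P\ge\mu$. Moreover $\sin^2t\ge\mu$ and $\sin^2(t+2\theta)-\sin^2t=\sin(2t+2\theta)\sin2\theta\ge0$.
\end{proof}

\subsection{Discord}

Fix a qubit $i$, and let $\sigma_x,\sigma_y,\sigma_z$ act on it. Put
\begin{equation}
\iota=\tfrac12\big(1-\bra{X}\sigma_x\ket{X}\big),\qquad \zeta=\bra{X}\sigma_z\ket{X}.
\end{equation}
Since $\ket{X}$ is non-negative, $0\le\iota\le1/2$.

\begin{lemma}
\label{le:dis}
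Let $\beta$ be as in \eqref{eq:ab}, and let $\beta'=\sin(t+\theta)/\cos\theta$. For every real $t$,
\begin{equation}
\label{eq:det}
\det\rho_i(t)=\iota\beta^2(1-\iota\beta^2)-\tfrac14\zeta^2\beta^2\beta'^2 .
\end{equation}
In every iteration, $D_i(-t)\ge D_i(t)$ and $D_i(t+2\theta)\le D_i(-t)$. The first inequality is strict unless $X$ is invariant under flipping bit $i$.
\end{lemma}
\begin{proof}
We compute the Bloch vector from \eqref{eq:ab}. The state is real, so $\langle\sigma_y\rangle=0$. Since $(I-\sigma_x)\ket{s}=0$, we have $\langle\sigma_x\rangle=1-2\iota\beta^2$. Since $\bra{s}\sigma_z\ket{s}=0$ and $\bra{s}\sigma_z\ket{X}=\sqrt\mu\,\zeta$, we have $\langle\sigma_z\rangle=\zeta\beta(2\alpha\sqrt\mu+\beta)=\zeta\beta\beta'$. Now $4\det\rho_i=1-\langle\sigma_x\rangle^2-\langle\sigma_z\rangle^2$ gives \eqref{eq:det}.

The oracle exchanges $\beta^2$ and $\beta'^2$, so
\begin{equation}
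\det\rho_i(-t)-\det\rho_i(t)=\iota(\beta'^2-\beta^2)\big(1-\iota(\beta^2+\beta'^2)\big).
\end{equation}
Here $\beta'^2-\beta^2=\sin2t\sin2\theta/\cos^2\theta>0$ and $\beta^2+\beta'^2=2(\sin^2t+\cos^2t\tan^2\theta)<2$. The difference is therefore positive unless $\iota=0$, which means that $X$ is invariant under the flip.

The diffuser preserves $\beta^2$. It changes $\beta'^2\cos^2\theta$ by
\begin{equation}
\sin^2(t+3\theta)-\sin^2(t-\theta)=\sin(2t+2\theta)\sin4\theta\ge0,
\end{equation}
so it does not increase \eqref{eq:det}.
\end{proof}

For $N=8$ and $M=1$, Eq.~\eqref{eq:det} gives $3/16$, $3/64$, $27/256$ and $27/1024$ at the four steps. These agree with the spectra found in Ref.~\cite{FCZ}.

\subsection{Geometric measure of entanglement}

We call $X$ affine if it is a coset of a linear subspace of $\mathbb{F}_2^n$. Every set with one or two elements is affine.

\begin{theorem}
\label{th:sign}
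The following hold in every iteration.

(i) For every $X$, $G(-t)>G(t)$.

(ii) If $X$ is affine, then $G(t+2\theta)\le G(-t)$.
\end{theorem}
\begin{proof}
(i) All amplitudes of $\ket{\psi(t)}$ are positive, so Lemma~\ref{le:pos} gives $\Lambda(-t)\le\Lambda(t)$. Suppose that equality holds, and let $\ket{\phi}$ be a closest product state of $\ket{\psi(-t)}$. Then $\ket{\phi_+}$ is a closest product state of $\ket{\psi(t)}$. Each of its factors is thus proportional to the contraction of $\ket{\psi(t)}$ with the remaining factors, and that contraction has two positive entries. Hence no amplitude of $\ket{\phi}$ vanishes.

Equality in the triangle inequality now forces the phase of $\ip{x}{\phi}$ to be a constant times $(-1)^{1_X(x)}$. So this sign is a product of functions of single bits, and it must be a parity function up to a constant. Then $M\in\{0,N/2,N\}$, a contradiction.

(ii) Let $X=x_0+V$. Flip the bits in the support of $x_0$, and then apply a Hadamard gate to each qubit. This local unitary sends $\ket{s}$ to $\ket{0\cdots0}$ and $\ket{X}$ to the uniform superposition over $V^\perp$. As $|V^\perp|=1/\mu$, it sends $\ket{s^\perp}$ to the uniform superposition over $V^\perp\setminus\{0\}$. By \eqref{eq:perp}, the states before and after the diffuser are $\cos u\ket{s}\mp\sin u\ket{s^\perp}$, with $u=t+\theta\in(0,\pi/2]$. In the new basis the later state is non-negative, and the earlier one differs from it only by signs. Lemma~\ref{le:pos} completes the proof.
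\end{proof}

Part (ii) fails for general marked sets.

\begin{example}
\label{ex:W}
Let $n=4$, and let $X$ consist of the strings of weight one. Then $\theta=\pi/6$, and the diffuser maps $\ket{s}-\ket{X}$ to $\ket{X}$. Lemma~\ref{le:sym} gives $\Lambda(X)=3\sqrt3/8$. The overlap of $\ket{s}-\ket{X}$ with $\big((\sqrt3\ket0-\ket1)/2\big)^{\otimes4}$ is $3\sqrt3/8+(\sqrt3-1)^4/64$. So the diffuser increases GM.
\end{example}

\begin{table}[htb]
\caption{Change of the resources in every iteration, for any $n$ and any $M<N/2$.}
\label{tab:sign}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Resource} & \textbf{Oracle} & \textbf{Diffuser}\\ \hline
Coherence $\mathcal{C}_F$ & unchanged & does not increase\\ \hline
Discord $D_i$ & does not decrease & does not increase\\ \hline
GM & increases & does not increase if $X$ is affine\\ \hline
\end{tabular}
\end{table}

\section{Geometric measure for an arbitrary marked set}
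\label{sec:val}

From now on we write $\lambda=\Lambda(X)$. Testing against $\ket{s}$ and against a marked basis state gives $\lambda\ge\max\{\sqrt\mu,M^{-1/2}\}$.

\subsection{A trade-off between two overlaps}

We first show that a product state close to $\ket{s}$ is far from optimal for $\ket{X}$. Combining H\"older's inequality with hypercontractivity is the standard route to small-set inequalities on the Boolean cube \cite{OD}. The additional observation here is that an entrywise power of a non-negative product vector is again a product vector. This lets $\lambda$ enter the bound.

\begin{lemma}
\label{le:trade}
Let $L\ge\lambda$ and $\Delta=\sqrt{\ln(L/\sqrt\mu)}$. If a product state satisfies $|\ip{s}{\phi}|=e^{-w^2/2}$ with $0\le w\le\Delta$, then
\begin{equation}
|\ip{X}{\phi}|\le L\,e^{-(\Delta-w)^2}.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $\ket{\phi}$ by $\ket{\phi_+}$ decreases neither overlap, and the bound increases with $w$ on $[0,\Delta]$. So we may assume that $\ket{\phi}$ is non-negative. If $w=0$, then $\ket{\phi}=\ket{s}$ and both sides equal $\sqrt\mu$.

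Let $w>0$. Write $\ket{\phi}=\bigotimes_i(a_i\ket{+}+d_i\ket{-})$ with real coefficients and $a_i^2+d_i^2=1$. Then $\sum_id_i^2\le-\sum_i\ln(1-d_i^2)=w^2$. Put
\begin{equation}
f(x)=\sqrt N\ip{x}{\phi}=\prod_i\big(a_i+(-1)^{x_i}d_i\big)\ge0,
\end{equation}
and let $\bbE$ denote the average over $x\in\{0,1\}^n$. For $r\ge1$, Lemma~\ref{le:two} gives
\begin{equation}
(\bbE f^{2r})^{1/2}\le\prod_i\big(1+2(r-1)d_i^2\big)^{r/2}\le e^{r(r-1)w^2}.
\end{equation}
The vector $N^{-1/2}\sum_xf(x)^r\ket{x}$ is a product vector of norm $(\bbE f^{2r})^{1/2}$. Its overlap with $\ket{X}$ therefore satisfies
\begin{equation}
\mu^{-1/2}\,\bbE[1_Xf^r]\le L\,e^{r(r-1)w^2}.
\end{equation}
By H\"older's inequality and $\sqrt\mu=Le^{-\Delta^2}$,
\begin{equation}
\ip{X}{\phi}=\mu^{-1/2}\bbE[1_Xf]
\le(\sqrt\mu)^{1-1/r}\big(\mu^{-1/2}\bbE[1_Xf^r]\big)^{1/r}
\le L\,e^{-(1-1/r)\Delta^2+(r-1)w^2}.
\end{equation}
The choice $r=\Delta/w$ proves the lemma.
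\end{proof}

For $0<\eps\le1$ define
\begin{equation}
c(\eps)=\exp\min\big\{1/4,\ e^2\eps\ln(1/\eps)\big\},
\end{equation}
and set $c(0)=1$. Thus $1\le c(\eps)\le e^{1/4}$, and $c(\eps)\to1$ as $\eps\to0$.

\begin{lemma}
\label{le:sum}
Let $L\ge\lambda$ and $\eps=(\sqrt\mu/L)^{1/2}$. Every product state satisfies
\begin{equation}
|\ip{s}{\phi}|+|\ip{X}{\phi}|/L\le1+c(\eps)\eps .
\end{equation}
\end{lemma}
\begin{proof}
Put $a=|\ip{s}{\phi}|$, and note that $\eps=e^{-\Delta^2/2}$. The claim is clear if $a\le\eps$. Otherwise $a=e^{-w^2/2}$ with $v=\Delta-w>0$, so that $a=\eps\,e^{wv+v^2/2}$. Let $R=1/a\ge1$. By Lemma~\ref{le:trade} it suffices to bound $a+e^{-v^2}-1$. Bernoulli's inequality gives
\begin{equation}
a+e^{-v^2}-1=a\big(1-R(1-e^{-v^2})\big)\le a\,e^{-Rv^2}=\eps\,e^{F},\qquad F=wv-(R-\tfrac12)v^2 .
\end{equation}
Maximizing over $v$, and using $\ln R\le\ln2-1+R/2<(2R-1)/4$, we get
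\begin{equation}
\label{eq:F}
F\le\frac{w^2}{4R-2}=\frac{\ln R}{2R-1}\le\frac14 .
\end{equation}
If $F\le0$ we are done. If $F>0$, then $v<w/(R-\frac12)$. Since $w^2\le R-\frac12$ by \eqref{eq:F}, we obtain $wv\le1$ and $v^2/2\le1$. Hence $a\le e^2\eps$, and \eqref{eq:F} gives $F\le a\ln(1/a)\le e^2\eps\ln(1/\eps)$. Thus $e^F\le c(\eps)$.
\end{proof}

\subsection{The value of the geometric measure}

\begin{theorem}
\label{th:main}
Let $\ket{\psi}=p\ket{\bar X}+q\ket{X}$, where $p,q\in\mathbb{C}$ and $|p|^2+|q|^2=1$. Put
\begin{equation}
m=\max\{|p|,\lambda|q|\},\qquad \eps=\big(\sqrt\mu\,|q|/m\big)^{1/2}\le1 .
\end{equation}
For every $n$ and every marked set $X$,
\begin{equation}
\label{eq:main}
\sqrt{1-\mu}-\eps\ \le\ \frac{\Lambda(\psi)}{m}\ \le\ \frac{1+c(\eps)\eps}{\sqrt{1-\mu}} .
\end{equation}
In particular $|\Lambda(\psi)-m|\le2\mu^{1/4}$. Moreover, if $\eps\le1/2$, then
\begin{equation}
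\label{eq:G}
G(\psi)=\min\big\{-\log|p|^2,\ G(X)-\log|q|^2\big\}+O(\eps+\mu)
\end{equation}
with an absolute implied constant.
\end{theorem}
\begin{proof}
If $q=0$, then \eqref{eq:main} follows from $\cos\theta\le\Lambda(\bar X)\le1$. Let $q\ne0$ and $L=m/|q|\ge\lambda$. A non-negative product state satisfies $\ip{\bar X}{\phi_+}\le\ip{s}{\phi_+}/\cos\theta$. Hence
\begin{equation}
|\ip{\psi}{\phi}|\le|p|\ip{\bar X}{\phi_+}+|q|\ip{X}{\phi_+}\le\frac{m}{\cos\theta}\Big(\ip{s}{\phi_+}+\frac{\ip{X}{\phi_+}}{L}\Big),
\end{equation}
and Lemma~\ref{le:sum} gives the upper bound.

For the lower bound we may assume $\eps<\cos\theta$. If $m=|p|$, then
\begin{equation}
|\ip{s}{\psi}|\ge|p|\cos\theta-|q|\sqrt\mu=m(\cos\theta-\eps^2)\ge m(\cos\theta-\eps).
\end{equation}
If $m=\lambda|q|$, let $\ket{\phi}$ be a non-negative closest product state of $\ket{X}$. Lemma~\ref{le:trade} with $L=\lambda$ excludes $w<\Delta$, so $\ip{s}{\phi}\le\eps$. Therefore
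\begin{equation}
|\ip{\phi}{\psi}|\ge m-|p|\eps/\cos\theta\ge m(\cos\theta-\eps).
\end{equation}
This proves \eqref{eq:main}, and taking logarithms gives \eqref{eq:G}.

The bound $|\Lambda(\psi)-m|\le2\mu^{1/4}$ is trivial for $\mu\ge1/16$. For $\mu<1/16$ we use $m\eps\le\mu^{1/4}$, $\sqrt{1-\mu}\ge1-\mu$ and $1/\sqrt{1-\mu}\le1+\mu$. Then \eqref{eq:main} gives $|\Lambda(\psi)-m|\le\mu+\frac{17}{16}e^{1/4}\mu^{1/4}<2\mu^{1/4}$.
\end{proof}

The parameter $\eps$ can be bounded in two ways. First, throughout the algorithm,
\begin{equation}
\eps\le\eps_0:=(\sqrt\mu/\lambda)^{1/2}\le(M^2/N)^{1/4}.
\end{equation}
Second, when $j\ge1$ iterations remain we have $|p|\ge\sin((2j-1)\theta)\ge2j\sqrt\mu/\pi$, so $\eps\le\sqrt{\pi/(2j)}$. Hence \eqref{eq:G} is accurate for every sparse marked set, however entangled $\ket{X}$ is, except possibly in the last few iterations. Since $p$ and $q$ may be complex, the theorem also covers fixed-point search \cite{Fixed}, for which Ref.~\cite{RBM} gave numerical results.

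The two branches of \eqref{eq:G} meet at the turning point $t_*=\arctan(1/\lambda)$.

\begin{corollary}
\label{co:peak}
If $\eps_0\le1/2$, the largest GM among all states of the algorithm is
\begin{equation}
\log\big(1+2^{G(X)}\big)+O(\eps_0).
\end{equation}
\end{corollary}
\begin{proof}
The function $m(t)=\max\{|\cos t|,\lambda|\sin t|\}$ is $1$-Lipschitz. Its minimum is $m(t_*)=(1+\lambda^{-2})^{-1/2}\ge\lambda/\sqrt2$. One of the angles $\theta,3\theta,\dots,(2K+1)\theta$ lies within $\theta=O(\lambda\eps_0^2)$ of $t_*$. Now apply \eqref{eq:G}, noting that $\mu\le\eps_0^4$.
\end{proof}

\subsection{The change in a single step}

An iteration changes $t$ by about $2\sqrt\mu$, which is below the error in Theorem~\ref{th:main}. Single steps therefore need a further argument. The next theorem proves a quantitative form of the picture in Ref.~\cite{PQMG} for arbitrary marked sets.

\begin{theorem}
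\label{th:step}
Fix $\eta\in(0,1)$, and consider an iteration with $\cos t\ge\eta$. The following hold for all sufficiently small $\mu$, where the threshold and the implied constants depend only on $\eta$.

(i) If $\lambda\tan t\le1-\eta$, then
\begin{equation}
G(-t)-G(t)=\frac{4\theta}{\ln2}\tan t+O\Big(\mu\ln\frac1\mu\Big),\qquad
G(t+2\theta)-G(-t)=O\Big(\mu\ln\frac1\mu\Big).
\end{equation}

(ii) If $\lambda\tan t\ge1+\eta$, then
\begin{equation}
G(t+2\theta)-G(-t)<G(t+2\theta)-G(t)=-\frac{4\theta}{\ln2}\cot t+O(\mu^{3/4}).
\end{equation}
In particular the diffuser lowers GM.
\end{theorem}
\begin{proof}
(i) Let $t'\in\{t,-t,t+2\theta\}$ and $u=t'-\theta$. We show that
\begin{equation}
\label{eq:fine}
\Lambda(t')=\cos u+O(\mu\ln(1/\mu)).
\end{equation}
The three values of $\cos u$ are $\cos(t-\theta)$, $\cos(t+\theta)$ and $\cos(t+\theta)$, so (i) follows by taking logarithms.

Testing against $\ket{s}$ gives $\Lambda(t')\ge\cos u$. For small $\mu$ we also have $\cos u\ge\lambda|\sin t'|+\eta^2/2$. Let $\ket{\phi}$ be a closest product state of $\ket{\psi(t')}$, and write $|\ip{s}{\phi}|=e^{-w^2/2}$ with $w\in[0,\infty]$. We use Lemma~\ref{le:trade} with $L=1$, so that $\Delta^2=\frac12\ln(1/\mu)$.

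If $w\ge\Delta/2$, then $|\ip{s}{\phi}|\le\mu^{1/16}$, and \eqref{eq:ab} gives $\Lambda(t')\le\lambda|\sin t'|+O(\mu^{1/16})<\cos u$. If $1/(2\Delta)\le w\le\Delta/2$, then $|\ip{X}{\phi}|\le\mu^{1/8}$, and \eqref{eq:perp} gives $\Lambda(t')\le e^{-1/(8\Delta^2)}\cos u+O(\mu^{1/8})<\cos u$. Both cases are impossible, so $w<1/(2\Delta)$. If $w=0$, then $\Lambda(t')=\cos u$, so assume $w>0$.

Up to a phase, $\ket{\phi}=e^{-w^2/2}\bigotimes_i(\ket{+}+b_i\ket{-})$ with $\prod_i(1+|b_i|^2)=e^{w^2}$. Consider the polynomial
\begin{equation}
Q(z)=\bra{X}\bigotimes_i\big(\ket{+}+zb_i\ket{-}\big),\qquad Q(0)=\sqrt\mu,
\end{equation}
on the disc $|z|\le R:=1/(2\Delta w)$, where $R>1$. Write the norm of the product vector as $e^{w_z^2/2}$. Bernoulli's inequality gives $w_z\le Rw=1/(2\Delta)\le\Delta$. After normalization this vector has overlap $e^{-w_z^2/2}$ with $\ket{s}$, so Lemma~\ref{le:trade} yields
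\begin{equation}
|Q(z)|\le e^{w_z^2/2-(\Delta-w_z)^2}\le\sqrt\mu\,e^{2\Delta w_z}\le e\sqrt\mu .
\end{equation}
By the Schwarz lemma, $|Q(1)-Q(0)|\le(e+1)\sqrt\mu/R\le8\sqrt\mu\,\Delta w$. Since $\ip{s^\perp}{\phi}=e^{-w^2/2}(Q(1)-Q(0))/\cos\theta$, Eq.~\eqref{eq:perp} gives
\begin{equation}
\Lambda(t')\le\Big(1-\frac{w^2}{4}\Big)\cos u+8\sqrt{2\mu}\,\Delta w\le\cos u+\frac{128\mu\Delta^2}{\cos u}.
\end{equation}
This proves \eqref{eq:fine}.

(ii) The hypotheses give $\lambda\ge\eta$ and $1/\lambda+\eta\le\tan t\le1/\eta$. Put
\begin{equation}
h(\tau)=\Lambda\big(\ket{\bar X}+\tau\ket{X}\big)-\lambda\tau .
\end{equation}
Since $\Lambda$ is a norm, $h$ is convex and non-increasing. Theorem~\ref{th:main} gives $h(\tau)=O(\mu^{1/4})$ for $1/\lambda\le\tau\le2/\eta$. Let $\tau_1=\tan t$ and $\tau_2=\tan(t+2\theta)=\tau_1+O(\theta)$. By convexity,
\begin{equation}
0\ge\frac{h(\tau_2)-h(\tau_1)}{\tau_2-\tau_1}\ge\frac{h(\tau_1)-h(1/\lambda)}{\tau_1-1/\lambda}=O(\mu^{1/4}),
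\end{equation}
so $h(\tau_2)-h(\tau_1)=O(\mu^{3/4})$. For $t'\in\{t,t+2\theta\}$ we have
\begin{equation}
\Lambda(t')=\lambda\sin t'\Big(1+\frac{h(\tan t')}{\lambda\tan t'}\Big).
\end{equation}
The last factor is $1+O(\mu^{1/4})$, and its two values differ by $O(\mu^{3/4})$. Hence
\begin{equation}
G(t+2\theta)-G(t)=-2\log\frac{\sin(t+2\theta)}{\sin t}+O(\mu^{3/4}),
\end{equation}
which is the stated equality. The inequality is Theorem~\ref{th:sign}(i).
\end{proof}

\subsection{Optimality of the error term}

We finally show that the exponent $1/4$ in \eqref{eq:intro} cannot be raised, and that the limit $c(0)=1$ in \eqref{eq:main} cannot be lowered. The same marked sets show that the oracle need not be idle just after the turning point. There it can change GM by far more than the whole iteration does.

\begin{proposition}
\label{pr:opt}
Let $n=2j^3$, and let $X$ consist of the strings of weight $\ell=j^3+j^2$. Let $t$ be the smallest odd multiple of $\theta$ with $t\ge t_*$, and let $m$ and $\eps$ refer to $\ket{\psi(t)}$. As $j\to\infty$ we have $\mu\to0$ and $\eps\to0$, an iteration starts at $t$, and the following hold.

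(i) $\Lambda(t)/m=1+(1+o(1))\eps$ and $\Lambda(t)-m=\mu^{1/4+o(1)}$.

(ii) $G(-t)-G(t)=\mu^{1/4+o(1)}$, whereas $|G(t+2\theta)-G(t)|\le\mu^{1/2+o(1)}$.
\end{proposition}
\begin{proof}
Put $y=\ell/n=(1+1/j)/2$. By Lemma~\ref{le:sym}, the state $\ket{\phi_*}=(\sqrt{1-y}\ket0+\sqrt y\ket1)^{\otimes n}$ is a closest product state of $\ket{X}$, and $\lambda^2=\binom n\ell y^\ell(1-y)^{n-\ell}$, as in Ref.~\cite{WG}. This is the largest of $n+1$ binomial probabilities, so $\lambda^2\ge1/(n+1)$. Taylor expansion gives
\begin{align}
\eps_0^4=\mu/\lambda^2&=(1+1/j)^{-\ell}(1-1/j)^{-(n-\ell)}=e^{-j+O(1/j)},\\
\ip{s}{\phi_*}&=\Big(\frac{1+\sqrt{1-j^{-2}}}{2}\Big)^{n/2}=e^{-j/4+O(1/j)}.
\end{align}
Thus $\ip{s}{\phi_*}=(1+o(1))\eps_0$ and $\ln(1/\mu)=j+O(\ln j)$. In particular $n$ and $\lambda$ are both $\mu^{o(1)}$, and $\eps_0=\mu^{1/4+o(1)}$.

Since $\theta=O(\lambda\eps_0^2)$ and $\pi/2-t_*=\arctan\lambda$, we have $t+\theta\le\pi/2$ for large $j$. So an iteration starts at $t$. From $t_*\le t<t_*+2\theta$ we get $m=\lambda\sin t\ge\lambda/\sqrt2$, $\eps=\eps_0$ and $m-4\theta\le\cos t\le m$.

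(i) As $\sqrt\mu\,\lambda\le\eps^2$, we have $\ip{\bar X}{\phi_*}=(\ip{s}{\phi_*}-\sqrt\mu\,\lambda)/\cos\theta=(1+o(1))\eps$. Hence
\begin{equation}
\Lambda(t)\ge\ip{\phi_*}{\psi(t)}=m\big(1+(1+o(1))\eps\big).
\end{equation}
The matching upper bound is \eqref{eq:main}, because $\mu\le\eps^4$. Finally $m\eps=\mu^{1/4+o(1)}$.

(ii) The bound for the whole iteration follows from $|\Lambda(t+2\theta)-\Lambda(t)|\le2\theta$ and $m=\mu^{o(1)}$. Eq.~\eqref{eq:G} gives $G(-t)-G(t)=O(\eps)$. Put $\Gamma=\Lambda(t)-\Lambda(-t)$. Since $G(-t)-G(t)\ge\Gamma$, it remains to show that $\Gamma\ge\mu^{1/4+o(1)}$. We may assume that $\Gamma\le m\eps/4$.

By Lemma~\ref{le:sym}, $\ket{\psi(-t)}$ has a closest product state $\ket{\phi}=(\sqrt{1-y'}\ket0+e^{i\gamma}\sqrt{y'}\ket1)^{\otimes n}$. Let $B_k\ge0$ be the contribution of the strings of weight $k$ to $\ip{\phi_+}{\psi(t)}$. For a suitable phase $\omega$,
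\begin{equation}
\Lambda(-t)=\sum_kB_k\cos\omega_k,\qquad \omega_k=\omega+k\gamma+\pi\delta_{k\ell}.
\end{equation}
Since $\sum_kB_k\le\Lambda(t)$, it follows that
\begin{equation}
\label{eq:Gamma}
\Gamma\ge\sum_kB_k(1-\cos\omega_k).
\end{equation}

By (i), $\sum_kB_k\ge\Lambda(-t)\ge m(1+\eps/2)$ for large $j$. Both $B_\ell$ and $\sum_{k\ne\ell}B_k$ are at most $m$, so both are at least $m\eps/2$. This forces $y'\in[1/4,3/4]$, since otherwise Hoeffding's inequality gives $B_\ell=e^{-\Omega(n)}$. Choose $k_0\ne\ell$ with $B_{k_0}\ge m\eps/(2n)$, and a neighbour $k_1=k_0\pm1$ in $\{0,\dots,n\}\setminus\{\ell\}$. For $k\neq\ell$ the number $B_k$ is proportional to $\binom nk(y'/(1-y'))^{k/2}$, so $B_{k_1}\ge B_{k_0}/(2n)$. Hence $B_\ell$, $B_{k_0}$ and $B_{k_1}$ are all at least $m\eps/(4n^2)$.

Let $d$ be the largest distance of $\omega_\ell,\omega_{k_0},\omega_{k_1}$ from $2\pi\mathbb{Z}$. Then $\gamma$ is within $2d$ of $2\pi\mathbb{Z}$, and the identity $\pi=\omega_\ell-\omega_{k_0}-(\ell-k_0)\gamma$ gives $\pi\le(2n+2)d$. Using $1-\cos d\ge2d^2/\pi^2$ in \eqref{eq:Gamma}, we conclude that
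\begin{equation}
\Gamma\ge\frac{m\eps}{8n^2(n+1)^2}=\mu^{1/4+o(1)} .
\end{equation}
\end{proof}

\section{Conclusion}
\label{sec:con}

The pattern tabulated in Ref.~\cite{FCZ} for three qubits extends to all $n$ and all marked sets with $M<N/2$, in the form shown in Table~\ref{tab:sign}. The one exception is the effect of the diffuser on GM, where the pattern holds for affine sets and fails in Example~\ref{ex:W}. Theorem~\ref{th:main} reduces the GM of every state of the algorithm to the single number $G(X)$, with an error that does not depend on $n$ and is optimal by Proposition~\ref{pr:opt}.

Two questions remain. One is to characterize the marked sets for which the diffuser never increases GM. The other is whether the oracle can lower the discord across a cut with several qubits on each side.

\end{document}
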